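\documentclass[12pt]{article}
\usepackage{a4,amsmath}
\newcommand{\KS}{K_{\rm S}}
\newcommand{\KL}{K_{\rm L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\tA}{\tilde A}
\newcommand{\tu}{\tilde u}
\newcommand{\as}{\alpha_*}
\newcommand{\order}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf An Isospin Determination of the CKM-angle $\alpha$}\\[2mm]
{\Large\bf from $B\to K\bar K\pi$ Decays without Neutral Pions}\\[5mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\large\bf Abstract}
\end{center}
We show that the CKM-angle $\alpha$ can be determined from isospin symmetry
without observing a neutral pion in any decay. The method combines a
time-dependent amplitude analysis of $B_d\to\KS K^\mp\pi^\pm$ with
time-independent ones of $B^\pm\to K^+K^-\pi^\pm$ and of either
$B^\pm\to\KS\KS\pi^\pm$ or $B^\pm\to\KS\KL\pi^\pm$. Under a generic condition
that can be checked on the data, it gives $\alpha$ modulo $\pi$ in closed form,
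for arbitrary QCD-penguin and annihilation amplitudes and with the dominant
electroweak penguins included. The $SU(3)$-breaking error of the
Buras--Fleischer method and of later $\pi^0$-free strategies is replaced by an
isospin-breaking one, for which we derive a bound. We also prove that no simpler
set of pseudoscalar final states suffices, and give a variant for
$B\to K^*\bar K^*$ that needs no Dalitz-plot model.

\vspace{8mm}

The angle $\alpha$ of the unitarity triangle is measured through the
interference of $B^0_d$--$\bar B^0_d$ mixing with $\bar b\to\bar uu\bar d$
decays. Penguin amplitudes carry a different weak phase and have to be removed
with the help of a flavour symmetry. The cleanest tool is isospin, which
QCD-penguins can change only by $1/2$. It underlies the Gronau--London
construction \cite{gl} for $B\to\pi\pi$ and $B\to\rho\rho$, and the
$B\to\rho\pi$ analyses of refs.~\cite{lnqs,sq}. These methods set the present
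standard, with isospin-violating corrections estimated at
$1^\circ$--$2^\circ$ \cite{gz,cddn}. Each of them requires at least one neutral
pion. Although Belle~II has recently measured even the mixing-induced asymmetry
of $B_d\to\pi^0\pi^0$ \cite{belle}, such modes remain difficult, above all at
hadron colliders.

Buras and Fleischer \cite{bf} avoided neutral pions by taking the penguin
amplitude of $B_d\to\pi^+\pi^-$ from $B_d\to K^0\bar K^0$. The price is the use
of $SU(3)$. The breaking associated with the creation of an $s\bar s$ pair
leaves an uncontrolled error on $\alpha$, estimated to be
$\order(\bar\lambda^2)$, where $\bar\lambda\approx0.2$ is the typical
penguin-to-tree ratio. Later $\pi^0$-free strategies include bounds
\cite{charles,gza}, $U$-spin relations to $B_s$ decays \cite{rf}, double ratios
\cite{dl} and polarization analyses \cite{as2}. All those known to us still need
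an $SU(3)$ input. So far one has therefore had to choose between the accuracy of
isospin and final states without a $\pi^0$.

The purpose of this letter is to show that one can have both. We use the decays
\begin{equation}\label{modes}
B_d\to\KS K^\mp\pi^\pm,\qquad B^\pm\to K^+K^-\pi^\pm,\qquad
B^\pm\to\KS\KS\pi^\pm ,
\end{equation}
which can be reconstructed from charged tracks alone. The last one may be
replaced by $B^\pm\to\KS\KL\pi^\pm$. A combination of their amplitudes is free
of QCD-penguins. It involves relative phases between different decays which
cannot be observed, but we shall eliminate these by a projection in the space of
functions on the Dalitz plot. The result is eq.~(\ref{main}) below.

Several ingredients have predecessors. For an isovector $K\bar K$ pair, our sum
rule is the counterpart of a known relation among $B\to\rho\pi$ penguins
\cite{lnqs,cddn}. The idea of fixing unobservable phases by imposing one isospin
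relation on several components of an amplitude is due to Atwood and Soni
\cite{as1}. Their construction for $B\to VV$ is restricted to systems with a
single penguin amplitude, and each of their $B_{u,d}$ examples contains a
$\pi^0$. Weak phases in $B\to K\bar K\pi$ have been discussed by
Rey-Le~Lorier, Imbeault and London \cite{ril}, in a treatment of all seven
charge modes which neglects annihilation topologies. Here the three modes with a
$\pi^0$ are not used, and no topology is neglected.

Let $p_1$, $p_2$ and $p_3$ be the momenta of the kaon, the antikaon and the
pion. We denote a point of the Dalitz plot by $x$, its image under
$p_1\leftrightarrow p_2$ by $x'$, and define the functions
\begin{equation}\label{amps}
\begin{array}{ll}
A_1(x)=A(B^+\to K^+K^-\pi^+),\quad&A_2(x)=A(B^+\to K^0\bar K^0\pi^+),\\[1mm]
A_3(x)=A(B^0_d\to K^0K^-\pi^+),\quad&A_4(x)=A(B^0_d\to K^+\bar K^0\pi^-).
\end{array}
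\end{equation}
Our phase conventions are those of the quark-flavour matrices
\begin{equation}
\cK=\begin{pmatrix}K^+K^-&K^+\bar K^0\\K^0K^-&K^0\bar K^0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}\pi^0/\sqrt2&\pi^+\\\pi^-&-\pi^0/\sqrt2\end{pmatrix},
\end{equation}
on which charge conjugation acts by transposition. A $\Delta I=1/2$ operator
reaches final states with $I=0$ and $I=1$. In $K\bar K\pi$ these occur once and
twice, respectively, so there are three independent amplitudes. For a spectator
quark $i=u,d$ they can be chosen as the coefficients $X_j(x)$ in
\begin{equation}\label{inv}
\left[X_1\,\cK\Pi+X_2\,\Pi\cK+X_3\,\Pi\,{\rm Tr}\,\cK\right]_{id}.
\end{equation}
Multiplying out the matrices gives
\begin{equation}\label{half}
A_1=X_1+X_3,\quad A_2=X_2+X_3,\quad A_3=X_1,\quad A_4=X_2 .
\end{equation}
Consequently
\begin{equation}\label{F}
F\equiv A_1-A_2-A_3+A_4
\end{equation}
is a pure $\Delta I=3/2$ amplitude at every $x$. It is not forced to vanish: the
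tree diagram in which the $W$ turns into $K^+\bar K^0$ contributes to $A_4$ and
to none of the other three.

Let $\tA_k$ be the amplitude obtained from $A_k$ by replacing each meson with
its antiparticle at the same momentum and multiplying by $-q/p$, where $q/p$ is
the $B_d$ mixing factor. The minus sign is the intrinsic parity of three
pseudoscalars. The reversal of their momenta has no effect, since it amounts to
a rotation in the decay plane. Using CKM unitarity and dropping a common phase,
we have
\begin{equation}
A_k=e^{-i\alpha}T_k'+P_k',\qquad \tA_k=e^{i\alpha}T_k'+P_k',
\end{equation}
with $T_k'\propto|V_{ub}V_{ud}|$ and $P_k'\propto|V_{tb}V_{td}|$. This form
includes the penguins with internal up- and charm-quarks.

The $\Delta I=3/2$ parts of the electroweak penguin operators $Q_9$ and $Q_{10}$
are equal to $3/2$ times the common $\Delta I=3/2$ part of the current--current
operators $Q_1$ and $Q_2$ \cite{ewp}. This operator identity holds for any final
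state. If the small Wilson coefficients $c_7$ and $c_8$ are neglected,
$P_k\equiv P_k'-\kappa T_k'$ is therefore pure $\Delta I=1/2$, where \cite{gz}
\begin{equation}
\kappa=\frac32\,\frac{c_9+c_{10}}{c_1+c_2}
\left|\frac{V_{tb}V_{td}}{V_{ub}V_{ud}}\right|\approx-0.03 .
\end{equation}
With $T_k=|e^{i\alpha}+\kappa|\,T_k'$ and $\as=\arg(e^{i\alpha}+\kappa)$ we obtain
\begin{equation}\label{TP}
A_k=e^{-i\as}T_k+P_k,\qquad \tA_k=e^{i\as}T_k+P_k .
\end{equation}
It suffices to determine $\as$, because $\alpha$ then follows from
$\sin(\alpha-\as)=\kappa\sin\as$. We assume $\sin\as\neq0$ throughout and write
$w=e^{2i\as}$.

Eq.~(\ref{TP}) implies $\tA_k-wA_k=(1-w)P_k$. Forming the combination (\ref{F})
and regrouping the terms, we find
\begin{equation}\label{sum}
(\tA_4+wA_3)-(\tA_3+wA_4)+(\tA_1-wA_1)-(\tA_2-wA_2)=(1-w)\Delta ,
\end{equation}
where
\begin{equation}
\Delta\equiv P_1-P_2-P_3+P_4 .
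\end{equation}
By (\ref{half}), $\Delta=0$ in the isospin limit with $c_7=c_8=0$.

Let us now see what can be measured. We neglect $\Delta\Gamma_d$ and CP violation
in $B_d$ and $K$ mixing. The rate for an initial $B^0_d$ to decay into
$K^0K^-\pi^+$ is proportional to $e^{-t/\tau}$ times
\begin{align}\label{rate}
|A_3(x)|^2+|\tA_4(x')|^2&+\left(|A_3(x)|^2-|\tA_4(x')|^2\right)\cos(\Delta M_dt)
\nonumber\\
&+2\,{\rm Im}\left[A_3(x)^*\tA_4(x')\right]\sin(\Delta M_dt).
\end{align}
For an initial $\bar B^0_d$ the two oscillating terms change sign. The final
state $K^+\bar K^0\pi^-$ is described by the same expression with
$3\leftrightarrow4$. The amplitudes interfering in each final state are thus
precisely those sharing one of the first two brackets in (\ref{sum}).

Since $K^0\propto\KS+\KL$ and $\bar K^0\propto\KS-\KL$, the amplitudes for
$\KS\KS\pi^+$ and $\KS\KL\pi^+$ are proportional to $A_2(x)+\eta A_2(x')$ with
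$\eta=+1$ and $\eta=-1$, respectively (cf.\ ref.~\cite{glnq}). We fix one value
of $\eta$ and from now on replace every function $f(x)$ by
$[f(x)+\eta f(x')]/2$. Being linear, eq.~(\ref{sum}) is unchanged. We also choose
a region of the Dalitz plot which is symmetric under $x\leftrightarrow x'$ and
excludes charm resonances. On this region we define
$\langle f,g\rangle=\int dx\,f^*g$ and $\|f\|^2=\langle f,f\rangle$.

Our one assumption besides the symmetry is the usual one of amplitude analyses
\cite{sq,ril}: the fit to a given decay reproduces its amplitudes, including the
variation of their phases over the Dalitz plot, up to a constant phase. The data
then provide the six objects
\begin{equation}\label{data}
(A_3,\tA_4),\qquad(A_4,\tA_3),\qquad A_1,\qquad\tA_1,\qquad A_2,\qquad\tA_2,
\end{equation}
each multiplied by its own unknown constant phase. These phases do not affect
the linear spaces spanned by the functions, and this allows us to solve
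(\ref{sum}).

\medskip\noindent
{\it Let $N$ be the component of $A_3$ orthogonal to the six functions $A_1$,
$\tA_1$, $A_2$, $\tA_2$, $A_4$ and $\tA_3$. If $\Delta=0$ and $N\neq0$, then}
\begin{equation}\label{main}
e^{2i\as}=-\frac{\langle N,\tA_4\rangle}{\langle N,A_3\rangle},
\end{equation}
{\it and the right-hand side is measurable. The condition $N\neq0$ holds
whenever the seven functions $T_1,\dots,T_4$, $P_1,P_2,P_3$ are linearly
independent.}

\medskip
To prove this, take the scalar product of (\ref{sum}) with $N$. Only the first
bracket survives, and $\langle N,A_3\rangle=\|N\|^2\neq0$, which gives
(\ref{main}). Multiplying any of the last five objects in (\ref{data}) by a
non-zero constant leaves $N$ unchanged. Multiplying the first one by such a
constant rescales the numerator and the denominator equally. Hence neither the
unknown phases nor any branching ratio enters.

For the last statement, note that $A_1,\tA_1,A_2,\tA_2$ span the same space $V$
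as $T_1,P_1,T_2,P_2$, because $\sin\as\neq0$. Modulo $V$ we have $P_4=P_3$, so
that $A_3$, $\tA_3$ and $A_4$ reduce to
\begin{equation}
e^{-i\as}T_3+P_3,\qquad e^{i\as}T_3+P_3,\qquad e^{-i\as}T_4+P_3 .
\end{equation}
If $T_3$, $T_4$ and $P_3$ are independent modulo $V$, so are these three
functions, and $N\neq0$.

Independence is the generic case. The Gram determinant of the seven functions is
a polynomial in the real and imaginary parts of the couplings of an isobar
model. Suppose that the model contains, possibly among other terms, five
isovector $K\bar K$ terms $f_1,\dots,f_5$ and two isoscalar ones $f_6,f_7$, with
independent shapes and the chosen value of $\eta$. The assignment
\begin{equation}
\begin{gathered}
T_{1,2}=f_6\pm f_1,\qquad T_3=f_3,\qquad T_4=f_4,\\
P_{1,2}=f_7\pm f_2,\qquad P_3=f_5,\qquad P_4=f_5-2f_2
\end{gathered}
\end{equation}
respects isospin and makes the determinant non-zero. It can therefore vanish
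only on a set of couplings of measure zero. In practice $N$ is simply computed
from the fitted amplitudes.

Eq.~(\ref{main}) fixes $\as$ modulo $\pi$ with no further ambiguity. Its
right-hand side must have unit modulus, which tests isospin and the amplitude
model together. Exchanging the labels $3$ and $4$ gives a second expression for
the same angle.

The angle can also be found in situations where $N=0$, for instance if the
penguins vanish. Let $u_k$ and $\tu_k$ ($k=3,4$) be the components of $A_k$ and
$\tA_k$ orthogonal to $V$. For $\Delta=0$, eq.~(\ref{sum}) becomes
\begin{equation}\label{y}
\tu_4+wu_3=\tu_3+wu_4\equiv y ,
\end{equation}
so these four vectors span a space of dimension $r\le3$. If $r=3$, then $N\ne0$.
If $r=2$, we form in this two-dimensional space the quadratic polynomial
\begin{align}\label{quad}
D(z)&\equiv\det(\tu_4+zu_3,\ \tu_3+zu_4)\nonumber\\
&=(z-w)\det(y,\,u_4-u_3)+(z-w)^2\det(u_3,u_4).
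\end{align}
The first line shows that $D$ is measurable up to a constant factor, and the
second that $w$ is one of its roots. Suppose that $u_3\neq u_4$, which means
that $F$ does not lie in $V$. If both determinants in the second line vanished,
$u_3$, $u_4$ and $y$ would all be multiples of $u_3-u_4$, contradicting $r=2$.
Thus $\as$ is determined up to at most a two-fold ambiguity. Without penguins
the second solution is $\as+\pi/2$.

We turn to the theoretical uncertainty, which resides entirely in $\Delta$.
Isospin violation in the $T_k$ drops out of (\ref{sum}). Let us assume only that
$\|\Delta\|\le\delta$, and include the branching ratios so that the objects
(\ref{data}) are normalized. For a trial angle $\varphi$ with $\sin\varphi\ne0$
put $z=e^{2i\varphi}$ and
\begin{align}
m(\varphi)=\min_{\theta_1,\dots,\theta_6}\Big\|\,&e^{i\theta_1}(\tA_4+zA_3)
+e^{i\theta_2}(\tA_3+zA_4)\nonumber\\
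&+e^{i\theta_3}A_1+e^{i\theta_4}\tA_1+e^{i\theta_5}A_2+e^{i\theta_6}\tA_2\Big\| .
\end{align}
Then $\as=\varphi$ is compatible with the data if and only if
\begin{equation}\label{allowed}
m(\varphi)\le2\delta\,|\sin\varphi| .
\end{equation}
Necessity follows from (\ref{sum}) and $|1-z|=2|\sin\varphi|$. For sufficiency,
choose the six unknown phases in (\ref{data}) so that the left-hand side of
(\ref{sum}), with $w$ replaced by $z$, has norm $m(\varphi)$. Then solve
(\ref{TP}) for $T_k$ and $P_k$ with $\as=\varphi$. The resulting $\Delta$ has
norm $m(\varphi)/(2|\sin\varphi|)\le\delta$, and isospin imposes no other
constraint. No analysis of the objects (\ref{data}) based on these assumptions
can therefore improve on (\ref{allowed}).

Every angle allowed by (\ref{allowed}) satisfies
\begin{equation}\label{bound}
|\sin(\varphi-\as)|\;\|F_\perp\|\le2\delta ,
\end{equation}
where $\as$ is the true value and $F_\perp$ is the component of $F$ orthogonal
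to $V$ and to $\tA_4+zA_3$. To see this, write $y_1(z)=\tu_4+zu_3$ and
$y_2(z)=\tu_3+zu_4$. Projecting (\ref{sum}) and (\ref{allowed}) orthogonally to
$V$ gives $\|y_1(w)-y_2(w)\|\le2\delta$ and, for some $\theta$,
$\|e^{i\theta}y_1(z)-y_2(z)\|\le2\delta$. Now consider the identity
\begin{equation}
(z-w)(u_3-u_4)=\left[e^{i\theta}y_1(z)-y_2(z)\right]
-\left[y_1(w)-y_2(w)\right]+(1-e^{i\theta})\,y_1(z).
\end{equation}
Projecting orthogonally to $y_1(z)$ removes the last term and turns $u_3-u_4$
into $-F_\perp$. Hence $|z-w|\,\|F_\perp\|\le4\delta$, which is (\ref{bound}).

Whereas (\ref{bound}) is exact, the size of $\delta$ can only be estimated. We
expect $\delta\sim\epsilon\|P\|$, where $\|P\|$ is a typical penguin norm and
$\epsilon\sim10^{-2}$ accounts for $m_d-m_u$, electromagnetism and $c_{7,8}$.
The $\pi^0$--$\eta$--$\eta'$ mixing which affects $B\to\pi\pi$ \cite{gz} has no
external meson to act on. The mixing of intermediate resonances does contribute
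to $\Delta$, and the vicinity of the $K\bar K$ threshold should be left out of
the region. In the counting of ref.~\cite{bf}, $\epsilon\sim\bar\lambda^3$. The
error on $\alpha$ is then $\order(\bar\lambda^4)$ if $\|F_\perp\|$ has the size
of a tree amplitude, and $\order(\bar\lambda^3)$ if it has the size of a
penguin, compared with $\order(\bar\lambda^2)$ in ref.~\cite{bf}. For much
smaller $\|F_\perp\|$ the numerical advantage would be lost. Which case applies
can be read off from the fitted amplitudes.

The two values of $\eta$ differ in this respect. The tree diagram in which the
$W$ turns into the pion cancels in $F$, leaving mainly diagrams in which the
weak current produces the kaon pair. In factorization this pair is in a
$P$ wave, since second-class currents are absent \cite{ls}. We thus expect $F$
to be colour-allowed for $\eta=-1$, which requires a $\KL$ to be detected, and
smaller for $\eta=+1$, where the modes (\ref{modes}) suffice. The decays
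$B_d\to K^0K^\mp\pi^\pm$ and $B^\pm\to K^+K^-\pi^\pm$ have branching ratios of
$(5\mbox{--}7)\times10^{-6}$ \cite{pdg}. An amplitude analysis of the latter
exists \cite{lhcb}, and a time-dependent analysis of the two $\KS K\pi$ final
states has been worked out for $B_s$ decays \cite{cgl}. The decay
$B^\pm\to\KS\KS\pi^\pm$ is at least ten times rarer \cite{pdg}. As long as only
its rate is bounded, one may omit $A_2$ and $\tA_2$ from $m(\varphi)$ and add
$\|A_2\|+\|\tA_2\|$ to the right-hand side of (\ref{allowed}), which remains a
necessary condition.

One may ask whether simpler $\pi^0$-free decays of $B^+$ and $B^0_d$ would do.
Consider first final states made of $\pi^\pm$ and $K^\pm$ only, in any number.
They contain $l$ pairs $K^+K^-$ and $n$ pions, with $n$ odd for $B^+$ and even
for $B^0_d$. The structure
\begin{equation}\label{chain}
\left[\Pi_1\Pi_2\cdots\Pi_n\right]_{id}\;{\rm Tr}\,\cK_1\cdots{\rm Tr}\,\cK_l
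\end{equation}
is pure $\Delta I=1/2$. On these states the matrices $\Pi_j$ are off-diagonal,
so (\ref{chain}) is non-zero for exactly one assignment of pion charges, the
alternating one ending in $\pi^+$. Every assignment with the correct total
charge takes this form after the momenta are reordered. Bose-symmetrized sums of
such terms, with momentum-dependent coefficients, therefore reproduce arbitrary
amplitudes. The $T$ and $P$ obtained from (\ref{TP}) with any trial angle are
then allowed, and isospin says nothing about $\alpha$. A neutral kaon is thus
indispensable.

With two pions or kaons this leaves only $K\bar K$. Its $\Delta I=1/2$ amplitude
is $[Y_1\cK+Y_2\,{\bf 1}\,{\rm Tr}\,\cK]_{id}$. Label $B^0_d\to K^0\bar K^0$,
$B^0_d\to K^+K^-$ and $B^+\to K^+\bar K^0$ by $00$, $+-$ and $+0$. Their
amplitudes are $Y_1+Y_2$, $Y_2$ and $Y_1$, so that $P_{00}=P_{+-}+P_{+0}$.
Defining $\tA$ so that (\ref{TP}) holds again, the only isospin constraint is
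\begin{equation}\label{kk}
(\tA_{00}-wA_{00})-(\tA_{+-}-wA_{+-})-\tA_{+0}+wA_{+0}=0 .
\end{equation}
This is a quadrilateral with four unobservable orientations. It closes whenever
no side exceeds the sum of the others. Unless it is flat, these inequalities are
strict and a whole interval of angles is allowed. At least three pseudoscalars
are therefore needed, and $K\bar K\pi$ is the only three-body system of pions
and kaons with zero strangeness that contains a neutral kaon.

The obstruction in (\ref{kk}) disappears for vector mesons. For
$B\to K^*\bar K^*$, with $K^{*\pm}\to\KS\pi^\pm$ and $K^{*0}\to K^+\pi^-$,
eq.~(\ref{kk}) holds between three-component vectors of transversity amplitudes,
the CP parities $(+,+,-)$ being absorbed in $\tA$. Angular analyses,
time-dependent for the two neutral modes, give the relative phases within each
decay without a Dalitz-plot model. Their usual sign ambiguity can be removed by
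interference with the $K\pi$ $S$ wave \cite{babar}. Let
$n=A_{+0}\times\tA_{+0}$, and define $a=n\cdot A$ and $\tilde a=n\cdot\tA$
without complex conjugation. Contracting (\ref{kk}) with $n$ gives
$|\tilde a_{00}-wa_{00}|=|\tilde a_{+-}-wa_{+-}|$, in which all unknown phases
cancel. Its solution is
\begin{equation}\label{vv}
2\as=-\arg Z\pm\arccos\frac{|a_{00}|^2+|\tilde a_{00}|^2
-|a_{+-}|^2-|\tilde a_{+-}|^2}{2|Z|},
\end{equation}
with $Z=a_{00}\tilde a_{00}^*-a_{+-}\tilde a_{+-}^*$. Since $n\cdot P_{+0}=0$, we
have $n\cdot P_{00}=n\cdot P_{+-}\equiv\xi$. With $t=n\cdot T$ this gives
\begin{equation}
Z=e^{-2i\as}\left(|t_{00}|^2-|t_{+-}|^2\right)
+2e^{-i\as}\,{\rm Re}\left[(t_{00}-t_{+-})\,\xi^*\right].
\end{equation}
As $e^{i\as}$ is not real, $Z\ne0$ whenever $|t_{00}|\neq|t_{+-}|$, and
(\ref{vv}) then fixes $\as$ up to a two-fold ambiguity. Here, however, the
$\Delta I=3/2$ amplitude comes from annihilation topologies alone. We expect
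this variant to be less sensitive, and more exposed to isospin breaking.

To summarize, the angle $\alpha$ follows from isospin symmetry and
$B\to K\bar K\pi$ decays with no neutral pion in any final state. This removes
the $SU(3)$-breaking uncertainty of the Buras--Fleischer approach and its
successors, while keeping their restriction to $\pi^0$-free modes. The angle is
generically given by (\ref{main}) without discrete ambiguity, the dominant
electroweak penguins are included, and the remaining error is bounded by
(\ref{bound}). The gain is a theoretical one. Like the $B\to\rho\pi$ method, the
three-body analysis depends on a correct description of the phases across the
Dalitz plot. We have made no numerical study and do not claim a statistical
precision competitive with $B\to\pi\pi$ or $B\to\rho\rho$. That will depend on
the size of $F_\perp$, which the amplitude analyses proposed here would measure.

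\end{document}
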